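\documentclass[reqno,12pt]{amsart}
\usepackage[body={17cm,22cm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\BC}{\mathbb C}
\newcommand{\BG}{\mathbb G}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\QZ}{\BQ/\BZ}
\newcommand{\CB}{\mathcal B}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CS}{\mathcal S}
\newcommand{\RA}{\mathbf A}
\newcommand{\bk}{\bar k}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\desc}{\mathrm{desc}}
\newcommand{\ssu}{\mathrm{ssu}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
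\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Admissible pairs and descent]{Admissible pairs and descent for the \'etale Brauer--Manin obstruction over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a number field, Cao proved a descent formula for the \'etale Brauer--Manin set, for torsors under linear groups over smooth varieties. We prove this formula over every quasi-compact and quasi-separated algebraic stack, and in particular over every singular variety. The Brauer group is the torsion subgroup of $H^2(-,\BG_m)$; with the full group the formula is false. For a connected algebraic group $G$ with maximal abelian variety quotient $A$, we show that the formula holds over every base if and only if $\Sha(A)$ and the image of $\Pic^0(A)$ in $\Pic(G)$ are finite. We also deduce that iterated descent is equivalent to descent for every quasi-projective variety. The main tool is a description of \'etale Brauer--Manin points as images of Brauer--Manin points of geometrically simply connected spaces.
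\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a number field, with ring of ad\`eles $\RA_k$. For a $k$-variety $X$, one tries to locate $X(k)$ inside $X(\RA_k)$ by means of the Brauer group, following Manin \cite{Ma}, and by means of torsors, following Colliot-Th\'el\`ene, Sansuc, Harari and Skorobogatov. The two methods can be combined and repeated. Poonen \cite[\S 8.5.4]{P17} asked whether repeating descent gives anything new. Cao \cite{C20} showed that it does not if $X$ is smooth, quasi-projective and geometrically integral. He derived this from a descent formula for the \'etale Brauer--Manin set, valid for a smooth base and a linear group. In this article we remove each of these last two hypotheses, and we determine the connected groups for which both can be removed at once.

\medskip

We turn to the statements. A \emph{stack} means a quasi-compact and quasi-separated algebraic stack over $k$, not necessarily of finite type. Every variety is a stack. For a stack $X$, put
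$$\Br(X):=H^2(X,\BG_m)_{\mathrm{tors}}.$$
This is all of $H^2(X,\BG_m)$ for a smooth variety. For a quasi-projective variety it is the group of classes of Azumaya algebras, by Gabber's theorem \cite[Thm.~4.2.1]{CTSk}. Let $X(\RA_k)^{\Br}$ be the set of $x\in X(\RA_k)$ such that
$$\langle\beta,x\rangle:=\sum_v\inv_v\beta(x_v)=0\qquad\text{for all }\beta\in\Br(X).$$
The twist of a $G$-torsor $f:Y\to X$ by $\sigma\in H^1(k,G)$ is written $f_\sigma:Y_\sigma\to X$. The \emph{\'etale Brauer--Manin set} (\cite{Sk99}, \cite{P10}) is
\begin{equation}\label{etbr}
X(\RA_k)^{\et,\Br}:=\bigcap_{\substack{f:Y\xrightarrow{F}X\\ F\text{ finite}}}\ \bigcup_{\sigma\in H^1(k,F)}f_\sigma\bigl(Y_\sigma(\RA_k)^{\Br}\bigr).
\end{equation}
By the \emph{descent formula} for a $G$-torsor $p:X\to Z$ we mean the equality
\begin{equation}\label{formula}
Z(\RA_k)^{\et,\Br}=\bigcup_{\sigma\in H^1(k,G)}p_\sigma\bigl(X_\sigma(\RA_k)^{\et,\Br}\bigr).
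\end{equation}

Our main result is the following.

\begin{thm}\label{thmA}
Let $G$ be an algebraic $k$-group, $Z$ a stack and $p:X\to Z$ a $G$-torsor. The descent formula \eqref{formula} holds in each of the following cases:

(1) $G$ is linear;

(2) $Z$ is a smooth variety.
\end{thm}

When (1) and (2) both hold, this is \cite[Thm.~1.1]{C20}, which was preceded for finite $G$ by \cite[Thm.~1.1]{Sk09} and \cite[Prop.~6.6]{CDX}. For linear $G$, Lv, Wu and Zhang \cite{LWZ} extended Cao's theorem to quotients of smooth quasi-projective geometrically integral varieties by linear groups. Case (2) is a short deduction from the linear case, so the substance of the theorem is (1). Its proof does not use the smooth case.

The restriction to torsion classes is necessary. If $\Br$ is replaced by $H^2(-,\BG_m)$, then (1) fails for a reduced projective threefold (Proposition \ref{nontorsion}).

When the base is singular and the group is not linear, the formula depends on the arithmetic of the group.

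\begin{thm}\label{thmB}
Let $G$ be a connected algebraic $k$-group, $L$ its largest connected linear subgroup, and $\pi:G\to A=G/L$ the quotient abelian variety. The following are equivalent:

(a) the descent formula holds for every $G$-torsor over every stack;

(b) it holds for every $G$-torsor over every affine $k$-scheme;

(c) the subgroup $\pi^*\Pic^0(A)$ of $\Pic(G)$ and the Tate--Shafarevich group $\Sha(A)$ are finite.

\noindent If $\pi^*\Pic^0(A)$ or some primary component of $\Sha(A)$ is infinite, then the formula already fails over a reduced affine variety.
\end{thm}

Thus an abelian variety $A$ satisfies the formula over every base exactly when $A(k)$ and $\Sha(A)$ are finite. No conjecture is assumed in Theorem \ref{thmB}. There is one case in which our counterexample is not of finite type: $\pi^*\Pic^0(A)$ is finite, and $\Sha(A)$ is infinite with finite primary components. This case is expected not to occur. For related work on non-linear groups, see \cite{Ca} on actions on smooth varieties and \cite{Dh} on the classifying stack $BA$.

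Define the \emph{iterated descent sets} by $X(\RA_k)^{\desc^0}:=X(\RA_k)$ and
$$X(\RA_k)^{\desc^{n+1}}:=\bigcap_{\substack{f:Y\xrightarrow{G}X\\ G\text{ linear}}}\ \bigcup_{\sigma\in H^1(k,G)}f_\sigma\bigl(Y_\sigma(\RA_k)^{\desc^n}\bigr).$$
They decrease with $n$. For $n=1$ and $n=2$ they are the two sets in Poonen's question.

\begin{thm}\label{thmC}
Let $X$ be a stack.

(1) For every $n$, we have $X(\RA_k)^{\et,\Br}\subset X(\RA_k)^{\desc^n}$.

(2) Equality holds for all $n\geq1$ if every Brauer class on every finite \'etale cover of $X$ is represented by an Azumaya algebra. In particular it holds for every quasi-projective variety.

(3) Equality holds for all $n\geq2$ if $X=[Y/G]$, with $Y$ a quasi-projective variety and $G$ linear.
\end{thm}

For smooth geometrically integral quasi-projective varieties, (2) is \cite[Thm.~1.5]{CDX} together with \cite[Thm.~1.2]{C20}; the first of these extends \cite{D} and \cite{Sk09}. It was proved for smooth separated Deligne--Mumford stacks with quasi-projective coarse space by Li, Liu, Lv and Zhang \cite{LLLZ}, after work of Wu and Lv \cite{WL}. We do not remove the hypothesis on Azumaya algebras in (2).

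\medskip

The proofs rest on the following notion.

\begin{defi}
An \emph{admissible pair} $(U,u)$ consists of a stack $U$, such that $U_{\bk}$ is connected and simply connected, and a point $u\in U(\RA_k)^{\Br}$. A \emph{refinement} of $(U,u)$ is an admissible pair $(U',u')$ with a morphism $U'\to U$ sending $u'$ to $u$.
\end{defi}

Once the complex places are discarded (see the conventions below), the \'etale Brauer--Manin set consists of the images of admissible pairs (Proposition \ref{witness}). The positive parts of Theorems \ref{thmA} and \ref{thmB} then reduce to the next statement.

\begin{thm}\label{thmD}
Let $G$ be a linear group, or a connected algebraic group satisfying condition (c) of Theorem \ref{thmB}. Let $(U,u)$ be an admissible pair. Then every $G$-torsor over $U$ becomes constant on a refinement of $(U,u)$.
\end{thm}

The article is arranged as follows. In \S2 we relate admissible pairs to the set \eqref{etbr}. In \S3 we study the Selmer group of a semi-abelian variety. In \S4 we prove the conclusion of Theorem \ref{thmD} for semi-abelian varieties whose Selmer group has finite exponent, which include all tori. This uses Cao's method of invariant classes, with the Leray spectral sequence for torsion coefficients in place of the exact sequences that require smoothness. Theorem \ref{thmD} is proved in \S5. The counterexamples are constructed in \S6, and the first three theorems are deduced in \S7.

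\bigskip

\textbf{Conventions and notation.}
A variety is a separated $k$-scheme of finite type. We write $\Gamma_k$ for the Galois group of $\bk/k$, $\bar X$ for $X_{\bk}$, and $\widehat G$ for the character module of an algebraic group $G$. A stack $X$ is \emph{geometrically simply connected} if $\bar X$ is connected and simply connected. A torsor is \emph{constant} if it is pulled back from $\Spec k$. For a smooth variety $X$, put $\Br_1(X)=\Ker(\Br(X)\to\Br(\bar X))$. For a connected linear group $L$, let $L^{\ssu}$ be the kernel of the map to its largest toric quotient. It is connected, and is an extension of a semisimple group by a unipotent group.

For a stack $X$ and a $k$-algebra $R$, the set $X(R)$ consists of isomorphism classes of morphisms $\Spec R\to X$. A \emph{lift} of such a morphism $x$ along a representable morphism $Y\to X$ is a section of $x^*Y$. Cohomology is taken on the big \'etale site, and we abbreviate
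$$H^i(X):=H^i(X,\mu_\infty).$$
These are torsion groups. We pair $H^2(X)$ with adelic points through the Kummer sequence
\begin{equation}\label{kummer}
0\to\Pic(X)\otimes\QZ\to H^2(X)\to\Br(X)\to0.
\end{equation}

None of the sets defined above imposes a condition at a complex place, and torsors are surjective on complex points. \emph{We therefore replace $\RA_k$ everywhere, including in the definition of admissible pairs, by the ring $\RA$ of ad\`eles without complex components.} For a finite set $\CS$ of places containing the real ones, put $\RA_\CS=\prod_{v\in\CS}k_v\times\prod_{v\notin\CS}\CO_v$. Every class in $H^2(\Spec\RA)$ comes from some $H^2(\RA_\CS,\mu_n)$, so the sum defining $\langle\beta,x\rangle$ is finite.

We use three standard facts.

\smallskip
(F1) \emph{Limits.} Cohomology with torsion coefficients and finite \'etale covers are compatible with cofiltered limits of stacks along affine morphisms.

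\smallskip
(F2) \emph{Bundles.} Let a connected algebraic group $H$ act on a smooth geometrically connected variety $V$. Let $q:E\to U$ be the bundle with fibre $V$ associated with an $H$-torsor over a stack $U$. For a torsion Galois module $M$, the sheaf $R^iq_*M$ is the pullback of the Galois module $H^i(\bar V,M)$. If $U$ is geometrically simply connected, then $\bar E$ is connected and $\pi_1(\bar V)\to\pi_1(\bar E)$ is surjective.

Indeed, for a product the first assertion is generic base change over $k$ \cite[Th.~finitude, 1.9]{SGA45}. It descends because $H$ acts trivially on cohomology. The K\"unneth formula for $\pi_1$ \cite[XIII.4.6]{SGA1} shows that, for a finite \'etale cover of $E$, the components of its geometric fibres over $U$ form a finite \'etale cover of $U$. This gives the second assertion.

\smallskip
(F3) \emph{Adelic torsors.} A torsor over $\RA$ under a connected algebraic $k$-group is trivial over $k_v$ for almost all $v$. If it is trivial over every $k_v$, it is trivial.

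To see this, extend the torsor over some $\RA_\CS$ and apply Lang's theorem and Hensel's lemma. Then use the equality $P(\prod R_i)=\prod P(R_i)$, valid for a quasi-compact and quasi-separated algebraic space $P$ \cite[Thm.~1.3]{Bh}.

\section{Admissible pairs and torsors under a finite group}

Throughout this section, $X$ is a stack.

If $U$ is geometrically simply connected, then $\pi_1(U)=\Gamma_k$. Hence every torsor over $U$ under a finite group is constant. For a torsion Galois module $M$, the Hochschild--Serre spectral sequence gives
\begin{equation}\label{HS}
H^i(k,M)=H^i(U,M)\ \ (i\leq1),\qquad H^2(k,M)=\Ker\bigl(H^2(U,M)\to H^2(\bar U,M)\bigr).
\end{equation}

Let $Y\to X$ be a torsor under a finite $k$-group $F$, and let $x\in X(\RA)$. Denote by $E(Y,x)$ the set of pairs $(\sigma,y)$, where $\sigma\in Z^1(k,F)$ is a cocycle and $y$ is a lift of $x$ to $Y_\sigma$. For fixed $\sigma$, the lifts form the product over $v$ of the finite sets of lifts of $x_v$. We topologise $E(Y,x)$ as the disjoint union of these products.

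\begin{lem}\label{compact}
The space $E(Y,x)$ is compact. For $\beta\in\Br(Y_\sigma)$, the function $y\mapsto\langle\beta,y\rangle$ is locally constant on the set of lifts of $x$ to $Y_\sigma$.
\end{lem}

\begin{proof}
For large $\CS$, the group $F$ has a finite \'etale model over the $\CS$-integers, and $x^*Y$ extends to a torsor over $\RA_\CS$. If $x$ lifts to $Y_\sigma$, the class of $\sigma$ is unramified outside $\CS$. By Hermite's theorem there are finitely many such classes, and each contains finitely many cocycles. This proves compactness.

Given $\sigma$ and $\beta$, enlarge $\CS$ so that $x^*Y_\sigma$ has a finite \'etale model over $\RA_\CS$ to which the pullback of $\beta$ extends. As $\Br(\CO_v)=0$, the value $\langle\beta,y\rangle$ depends only on the $y_v$ with $v\in\CS$.
\end{proof}

The next proposition is proved by a passage to the limit of the kind used by Stoll \cite{St} and by Harari and Stix \cite{HSt}. It is an elementary counterpart of the homotopical description of the \'etale Brauer--Manin set of a smooth variety, due to Harpaz and Schlank \cite{HSc}.

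\begin{prop}\label{witness}
A point $x\in X(\RA)$ lies in $X(\RA)^{\et,\Br}$ if and only if there are an admissible pair $(U,u)$ and a morphism $U\to X$ sending $u$ to $x$.
\end{prop}

\begin{proof}
Suppose that such a pair exists. A torsor $Y\to X$ under a finite group becomes constant on $U$, so $U\to X$ factors through a twist $Y_\sigma$. The image of $u$ lies in $Y_\sigma(\RA)^{\Br}$ and lifts $x$.

Conversely, let $x\in X(\RA)^{\et,\Br}$. Let $(Y_i)_{i\in I}$ represent all torsors over $X$ under constant finite groups. For a finite subset $I'\subset I$, consider the families $(\sigma_i,y_i)\in\prod_{i\in I}E(Y_i,x)$ such that $(y_i)_{i\in I'}$ is orthogonal to the Brauer group of $\prod_{i\in I'}Y_{i,\sigma_i}$, the product being taken over $X$. They form a closed set by Lemma \ref{compact}. This set is nonempty by the hypothesis on $x$, and it decreases as $I'$ grows. By compactness, one family lies in all these sets. By (F1) it defines a point $y\in Y(\RA)^{\Br}$ above $x$, where $Y=\prod_{i\in I}Y_{i,\sigma_i}$.

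For any decomposition $Y=Y'\sqcup Y''$, the point $y$ factors through one of the two parts. Otherwise there are places $v,w$ with $y_v$ in $Y'$ and $y_w$ in $Y''$. Take the class which is zero on $Y''$ and which on $Y'$ is the quaternion algebra over $k$ ramified exactly at $v$ and $w$. It pairs with $y$ to $1/2$, a contradiction.

Let $U$ be the intersection of the open and closed substacks of $Y$ through which $y$ factors, and let $u\in U(\RA)$ be the induced point. Then $U$ is a cofiltered limit of stacks $U_j$ finite \'etale over $X$. By (F1) and the preceding paragraph, $U$ is connected and $u\in U(\RA)^{\Br}$. If $\bar U$ were disconnected, $U$ would map to $\Spec K$ for a finite extension $K\neq k$. The point $u$ would give a place of $K$ of degree one above every finite place of $k$, contrary to Chebotarev's theorem.

Finally, let $V\to\bar U$ be finite \'etale. It comes from a finite \'etale cover $V'$ of $(U_j)_K$, for some $j$ and some finite extension $K/k$. As $V'$ is finite \'etale over $X$, it is split by some $Y_i$. The morphism $\bar U\to X$ factors through $Y_i$, so $V'\times_X\bar U$ is split over $\bar U$. Since $V$ is open and closed in $V'\times_X\bar U$, it is split too.
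\end{proof}

\begin{cor}\label{criterion}
Let $p:X\to Z$ be a torsor under an algebraic group $G$. Suppose that, for every admissible pair $(U,u)$ and every morphism $U\to Z$, the torsor $X_U$ becomes constant on a refinement. Then \eqref{formula} holds.
\end{cor}

\begin{proof}
The inclusion $\supset$ is clear from Proposition \ref{witness}. A point $z\in Z(\RA)^{\et,\Br}$ is the image of an admissible pair $(U,u)$, and we may assume that $X_U$ is constant, of class $\sigma$. Then $U\to Z$ factors through $X_\sigma$. The image of $u$ lies in $X_\sigma(\RA)^{\et,\Br}$ by Proposition \ref{witness}.
\end{proof}

\begin{lem}\label{twoconn}
Let $N$ be an extension of a simply connected semisimple group by a unipotent group. Let $(U,u)$ be admissible, $X\to U$ an $N$-torsor and $x$ a lift of $u$. Then $(X,x)$ is admissible.
\end{lem}

\begin{proof}
For any embedding $\bk\subset\BC$, the Lie group $N(\BC)$ is $2$-connected. So $\pi_1(\bar N)=1$ and $H^1(\bar N)=H^2(\bar N)=0$. By (F2), $X$ is geometrically simply connected and $H^2(X)=H^2(U)$.
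\end{proof}

\section{Preliminaries on the Selmer group of a semi-abelian variety}

Throughout this section, $J$ is a semi-abelian variety, that is, an extension of an abelian variety $A$ by a torus $T$.

Put $M_J:=H^1(\bar J)$. Since $\pi_1(\bar J)$ is the Tate module of $J$, the contravariant functor $J\mapsto M_J$ is additive and exact. For a torus, $M_T=\widehat T\otimes\QZ$. Let $B_e(J)\subset H^2(J)$ be the group of classes which vanish on $\bar J$ and at the origin $e$. The Hochschild--Serre spectral sequence gives a functorial isomorphism
$$B_e(J)\cong H^1(k,M_J).$$
It follows that every $a\in B_e(J)$ is \emph{primitive}: its pullback by the group law $J\times J\to J$ is $p_1^*a+p_2^*a$. In particular $[n]^*a=na$, and the pairing $B_e(J)\times J(\RA)\to\QZ$ is bilinear.

\begin{defi}
The \emph{Selmer group} $\Sel(J)$ is the left kernel of this pairing. Equivalently, it consists of the classes in $B_e(J)$ which vanish at every point of $J(k_v)$, for every $v$.
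\end{defi}

\begin{lem}\label{selmer}
(1) The map $J(\RA)\to\Hom(B_e(J)/\Sel(J),\QZ)$ is surjective.

(2) If $Q$ is a quasi-trivial torus, then $\Sel(Q)=0$. If a torus $T$ is split by an extension of degree $d$, then $d\cdot\Sel(T)=0$.

(3) For an abelian variety $A$ with dual $A^\vee$, there is an exact sequence
$$0\to\Pic^0(A)\otimes\QZ\to\Sel(A)\to\Sha(A^\vee)\to0,$$
whose first map comes from \eqref{kummer}. The induced map $\Sha(A^\vee)\to\Br(A)$ has finite kernel.
\end{lem}

\begin{proof}
(1) The map is a continuous homomorphism to a profinite group, and its image is dense by Pontryagin duality. It is trivial on $T(k)$ and on the identity component $T_\infty^0$ of $\prod_{v\text{ real}}T(k_v)$. By finiteness of the class number of $T$, the group $T(\RA)$ is the product of $T(k)T_\infty^0$ and a compact set. The map $J(\RA)\to A(\RA)$ is open and $A(\RA)$ is compact, so $J(\RA)$ is the product of $T(\RA)$ and a compact set. The image is therefore compact, hence closed.

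(2) For $Q=R_{K/k}\BG_m$ we have $B_e(Q)=H^1(K,\QZ)$, and the pairing with the id\`eles of $K$ is, up to sign, that of class field theory. Its left kernel is zero. If $K$ splits $T$, then multiplication by $[K:k]$ on $T$ factors through the quasi-trivial torus $R_{K/k}(T_K)$. This gives the second assertion.

(3) We have $M_A=A^\vee(\bk)_{\mathrm{tors}}$, whence the exact sequence
$$0\to A^\vee(k)\otimes\QZ\to B_e(A)\to H^1(k,A^\vee)\to0.$$
Evaluation at points of $A(k_v)$ is given, up to sign, by the Tate pairing with $H^1(k_v,A^\vee)$ (see \cite{Ma}). By local duality \cite[I.3.4, I.3.7]{Mi}, a class of $H^1(k_v,A^\vee)$ orthogonal to $A(k_v)$ is zero. So $\Sel(A)$ is the inverse image of $\Sha(A^\vee)$. The last assertion holds because the kernel of $H^1(k,A^\vee)\to H^1(k,\Pic(\bar A))$ is a torsion quotient of the finitely generated group $\mathrm{NS}(\bar A)^{\Gamma_k}$.
\end{proof}

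Thus $\Sel(A)$ is the direct limit of the usual $n$-Selmer groups of $A^\vee$. In particular each of its primary components is of cofinite type.

\begin{prop}\label{conditionc}
Let $G$, $L$ and $\pi:G\to A$ be as in Theorem \ref{thmB}. Let $J$ be the semi-abelian variety $G/L^{\ssu}$, and put $\Sigma:=\pi^*\Sel(A)\subset H^2(G)$.

(1) If (c) holds, then $\Sel(J)$ has finite exponent.

(2) If (c) fails, then $\Sigma$ is infinite. If $\pi^*\Pic^0(A)$ or some primary component of $\Sha(A)$ is infinite, then some primary component of $\Sigma$ is infinite.
\end{prop}

\begin{proof}
As $A$ and $A^\vee$ are isogenous, we may replace $\Sha(A)$ by $\Sha(A^\vee)$ in all the finiteness conditions. We use Sansuc's exact sequence \cite[Prop.~6.10]{S}. For a connected linear normal subgroup $N$ of $G$, it reads
$$\widehat N^{\Gamma_k}\to\Pic(G/N)\to\Pic(G)\to\Pic(N)\to\Br(G/N)\to\Br(G),$$
and $\Pic(N)$ is finite.

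(1) Taking $N=L^{\ssu}$, we see that $\Pic(J)\to\Pic(G)$ is injective. So $\Pic^0(A)$ has finite image in $\Pic(J)$, and $\Pic^0(A)\otimes\QZ$ maps to zero in $H^2(J)$. Let $m$ kill $\Sha(A^\vee)$, and let $d$ be the degree of a splitting field of $T=L/L^{\ssu}$.

Let $a\in\Sel(J)$. Its restriction to $T$ is killed by $d$. The sequence $B_e(A)\to B_e(J)\to B_e(T)$ is exact, so $da$ is the pullback of some $a'\in B_e(A)$. Since $d$ kills $H^1(k_v,T)$, the image of $J(k_v)$ contains $dA(k_v)$. Hence $da'\in\Sel(A)$, and $mda'$ lies in $\Pic^0(A)\otimes\QZ$. Thus $md^2a=0$.

(2) Taking $N=L$, we see that $\Pic(G)$ is finitely generated and that $\Br(A)\to\Br(G)$ has finite kernel. If $\pi^*\Pic^0(A)$ is infinite, the image of $\Pic^0(A)\otimes\QZ$ in $\Pic(G)\otimes\QZ$ is therefore a nonzero divisible subgroup of $\Sigma$. Moreover, by Lemma \ref{selmer}(3), the image of $\Sigma$ in $\Br(G)$ is the quotient of $\Sha(A^\vee)$ by a finite group. All the assertions follow.
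\end{proof}

\section{Descent under a semi-abelian variety}

Throughout this section, $(U,u)$ is an admissible pair, $J$ is a semi-abelian variety and $p:X\to U$ is a $J$-torsor.

By (F2), restriction to the geometric fibres of $p$ is a map $H^2(X)\to H^0(U,R^2p_*\mu_\infty)\subset H^2(\bar J)$. Denote its kernel by $B(X)$. This group plays the role of Cao's invariant subgroup (\cite[D\'ef.~1.3]{C20}, \cite[D\'ef.~1.1]{Ca}). It contains every class which vanishes on $\bar X$. By \eqref{HS} we have $H^1(U,R^1p_*\mu_\infty)=B_e(J)$, so the Leray spectral sequence gives an exact sequence
\begin{equation}\label{leray}
H^2(U)\to B(X)\xrightarrow{\ \lambda\ }B_e(J)\xrightarrow{\ \delta\ }H^3(U).
\end{equation}
It is functorial for $U$-morphisms of torsors which are equivariant for a homomorphism of the structure groups. This has the following consequence.

\begin{lem}\label{chase}
Let $X'\to X$ be a $U$-morphism from a $J'$-torsor, equivariant for a homomorphism $J'\to J$ of semi-abelian varieties. A class $\beta'\in B(X')$ comes from $B(X)$ if $\lambda(\beta')$ comes from $B_e(J)$.
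\end{lem}

\begin{proof}
Let $a\in B_e(J)$ map to $\lambda(\beta')$. Then $\delta(a)=\delta(\lambda(\beta'))=0$, so $a=\lambda(\beta)$ for some $\beta\in B(X)$. The difference between $\beta'$ and the pullback of $\beta$ comes from $H^2(U)$.
\end{proof}

Let $\beta\in B(X)$ and $x_v\in X(k_v)$. The orbit map $J_{k_v}\to X$ of $x_v$ identifies $J_{k_v}$ with a fibre of $p$. Since the Leray spectral sequence is compatible with base change, the pullback of $\beta$ to this fibre is $\beta(x_v)+\lambda(\beta)_{k_v}$. Therefore
\begin{equation}\label{move}
\langle\beta,t\cdot x\rangle=\langle\beta,x\rangle+\langle\lambda(\beta),t\rangle\qquad(t\in J(\RA),\ x\in X(\RA)).
\end{equation}
We call a point of $X(\RA)$ \emph{balanced} if it is orthogonal to $B(X)$.

\begin{lem}\label{start}
If $\Sel(J)$ has finite exponent, then for some $n\geq1$ the $J$-torsor $X/J[n]$ has a balanced point above $u$.
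\end{lem}

\begin{proof}
The class of $X/J[n]$ is $n$ times that of $X$, and the groups $H^1(k_v,J)$ are torsion. By (F3), after replacing $X$ by such a quotient, we may assume that $u$ lifts to a point $x\in X(\RA)$. Let $n$ kill $\Sel(J)$, put $X'=X/J[n]$, and let $x'$ be the image of $x$.

Let $\beta\in B(X')$ satisfy $\lambda(\beta)\in\Sel(J)$. The pullback of $\beta$ to $X$ is sent by $\lambda$ to $n\lambda(\beta)=0$, so it comes from $H^2(U)$. As $u\in U(\RA)^{\Br}$, we get $\langle\beta,x'\rangle=0$. Thus the character $\langle-,x'\rangle$ of $B(X')$ factors through a subgroup of $B_e(J)/\Sel(J)$. Extend it to the whole group. By Lemma \ref{selmer}(1), it equals $\langle\lambda(-),t\rangle$ for some $t\in J(\RA)$. By \eqref{move}, the point $t^{-1}\cdot x'$ is balanced.
\end{proof}

Next we lift balanced points along isogenies. We need three known results on tori.

\smallskip
(T1) A $k$-torsor $W$ under a torus has a rational point if $W(\RA)^{\Br_1(W)}\neq\emptyset$ \cite[Cor.~8.7]{S}.

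(T2) If $\varphi:Q\to R$ is a surjective homomorphism of tori, then $R(\RA)^{\Br_1(R)}=\varphi\bigl(Q(\RA)^{\Br_1(Q)}\bigr)\cdot R(k)$ \cite[Thm.~5.1]{CLX}.

(T3) A finite commutative $k$-group $S$ fits in an exact sequence $1\to S\to Q\to R\to1$, with $Q$ a quasi-trivial torus and $R$ a coflasque torus \cite[Prop.~1.3]{CTS}. For such a torus $H^2(k,M_R)=0$. Indeed this group is $H^3(k,\widehat R)$, which is the sum over the real places of the groups $H^3(k_v,\widehat R)\cong H^1(k_v,\widehat R)=0$ \cite[I.4.21]{Mi}.

\smallskip
Here a superscript denotes orthogonality to the indicated group. The use of (T2) and (T3) below follows the proof of \cite[Prop.~5.1]{C20}.

\begin{prop}\label{lift}
Let $J_1\to J$ be an isogeny of semi-abelian varieties, and let $x\in X(\RA)$ be balanced. Suppose that $\bar X$ lifts to a $J_1$-torsor over $\bar U$. Then $X$ lifts to a $J_1$-torsor $X_1$ over $U$ which has a balanced point above $x$.
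\end{prop}

\begin{proof}
Let $S$ be the kernel of the isogeny, and choose $Q$ and $R$ as in (T3). Let $J_2$ be the quotient of $J_1\times Q$ by $S$, embedded antidiagonally. There are exact sequences
$$1\to Q\to J_2\to J\to1,\qquad1\to J_1\to J_2\to R\to1,\qquad1\to S\to J_2\to J\times R\to1.$$

The obstruction $c\in H^2(U,S)$ to lifting $X$ to $J_1$ vanishes on $\bar U$. By \eqref{HS} it lies in $H^2(k,S)$. It is locally trivial, because $X$ has an adelic point. By the Hasse principle for Brauer groups of number fields, its image in $H^2(k,Q)$ is zero. So there is an $R$-torsor $W$ over $k$ with boundary $-c$. The obstruction to lifting the $(J\times R)$-torsor $X\times W$ to $J_2$ is the sum of the two obstructions, hence zero. We obtain a $J_2$-torsor $X_2\to U$ with equivariant morphisms $X_2\to X$ and $\phi:X_2\to W$.

The morphism $X_2\to X$ is a $Q$-torsor. By (F3) and Hilbert's Theorem 90, $x$ lifts to a point $x_2\in X_2(\RA)$. The sequence $B_e(J)\to B_e(J_2)\to B_e(Q)$ is exact. By Lemma \ref{chase}, the kernel of $B(X_2)\to B_e(Q)$ comes from $B(X)$, so it is orthogonal to $x_2$. Hence $\langle-,x_2\rangle$ factors through a subgroup of $B_e(Q)$. Since $\Sel(Q)=0$, Lemma \ref{selmer}(1) and \eqref{move} allow us to translate $x_2$ by an element of $Q(\RA)$ so that it becomes balanced. It still lies above $x$.

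As $\Pic(\bar W)=0$, every element of $\Br_1(W)$ lifts to a class in $H^2(W)$ vanishing on $\bar W$. The pullback of this class by $\phi$ lies in $B(X_2)$. So $\phi(x_2)$ is orthogonal to $\Br_1(W)$. By (T1) and (T2), $\phi(x_2)=q\cdot w$ with $w\in W(k)$ and $q\in Q(\RA)^{\Br_1(Q)}$. By \eqref{move}, the point $x_1:=q^{-1}\cdot x_2$ is orthogonal to $B(X_2)$.

Now $X_1:=\phi^{-1}(w)$ is a $J_1$-torsor over $U$ lifting $X$, and $x_1$ is a point of $X_1(\RA)$ above $x$. Since $H^2(k,M_R)=0$, the map $B_e(J_2)\to B_e(J_1)$ is surjective. By Lemma \ref{chase}, so is $B(X_2)\to B(X_1)$. Thus $x_1$ is balanced in $X_1$.
\end{proof}

By (F2), the group $\pi_1(\bar X)$ is a quotient of $\pi_1(\bar J)$, so it is abelian. Fix $n\geq1$. The group $\pi_1(\bar X)/n$ is dual to the Galois submodule $H^1(\bar X,\BZ/n)$ of $H^1(\bar J,\BZ/n)$. It is therefore the group of $\bk$-points of a quotient $S$ of $J[n]$. Let $\psi:J_1\to J$ be the corresponding isogeny of semi-abelian varieties, with kernel $S$.

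Part (2) of the next lemma is an analogue of \cite[Prop.~3.12]{C20}. The vanishing of primitive classes used in its proof is also in \cite[\S3.1]{Ca}.

\begin{lem}\label{cover}
(1) The torsor $\bar X$ lifts to a $J_1$-torsor over $\bar U$.

(2) Let $X_1\to U$ be a $J_1$-torsor lifting $X$. Then $\pi_1(\bar X_1)=n\pi_1(\bar X)$, and every class in $H^2(X)$ killed by $n$ pulls back to an element of $B(X_1)$.
\end{lem}

\begin{proof}
(1) For a scheme $V$ over $\bar U$, consider the $S$-torsors over $X_V$ whose class on each geometric fibre is that of $J_1\to J$. As $V$ varies, they form a gerbe over $\bar U$ banded by $p_*S=S$. This gerbe has a global object, given by $\pi_1(\bar X)\to S(\bk)$. A lifting of $X_V$ to a $J_1$-torsor is such an $S$-torsor. We thus get a morphism of $S$-gerbes from the gerbe of liftings to this one. Every morphism of $S$-gerbes is an equivalence, so a global lifting exists.

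(2) The stack $\bar X_1$ is connected, and it is an $S$-torsor over $\bar X$. So $\pi_1(\bar X_1)$ contains $n\pi_1(\bar X)$ and has the same index. The two subgroups are equal.

For the second assertion we work over $\bk$. Let $\beta\in H^2(\bar X)$ be killed by $n$, and let $b\in H^2(\bar J)$ be its restriction to the fibres. Let $\rho:\bar J\times\bar X\to\bar X$ be the action, and put
$$\theta:=\rho^*\beta-p_1^*b-p_2^*\beta.$$
This class vanishes on the geometric fibres of $p_2$ and on $\{e\}\times\bar X$. By the Leray spectral sequence of $p_2$, the classes with these two properties embed in $H^1(\bar X,M_J)=\Hom(\pi_1(\bar X),M_J)$. The embedding is compatible with pullback to $\bar X_1$. As $n\theta=0$, the pullback of $\theta$ to $\bar J\times\bar X_1$ is zero.

Choose a geometric point $\xi$ of $\bar X_1$, and extend the algebraically closed ground field so that $\xi$ is rational. Pull back further along $J_1\times J_1\to J\times X_1$, $(s,t)\mapsto(\psi(s),t\cdot\xi)$. We find that $b_1:=\psi^*b\in H^2(\bar J_1)$ is primitive.

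We check that $b_1=0$, which can be done in singular cohomology over $\BC$. Since $b_1$ is primitive, $f^*b_1$ is additive in the continuous map $f:J_1(\BC)\to J_1(\BC)$. The commutative Lie group $J_1(\BC)$ is a product of circles and real lines, and its identity map is the sum of the projections onto these factors. Each factor has $H^2=0$, so $b_1=0$. This is the required statement, because $b_1$ is the restriction of $\beta$ to the fibres of $X_1\to U$.
\end{proof}

\begin{prop}\label{semiab}
If $\Sel(J)$ has finite exponent, then $X$ becomes constant on a refinement of $(U,u)$. This applies in particular to every torus.
\end{prop}

\begin{proof}
By Lemma \ref{start}, some quotient $X_0=X/J[n]$ has a balanced point $x_0$ above $u$. For $m\geq1$, apply Lemma \ref{cover}(1) to $X_{m-1}$ and the integer $m!$, and then apply Proposition \ref{lift}. We obtain torsors $X_m\to U$ under semi-abelian varieties, finite \'etale maps $X_m\to X_{m-1}$, and balanced points $x_m$ lifting $x_{m-1}$. Put $U'=\varprojlim X_m$ and $u'=(x_m)$.

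We have $\pi_1(\bar X_m)=m!\,\pi_1(\bar X_{m-1})$. So every finite \'etale cover of a term of the tower $(\bar X_m)$ splits over a later term, and $U'$ is geometrically simply connected by (F1). Every class in $H^2(U')$ comes, for large $m$, from a class in $H^2(X_{m-1})$ killed by $m!$. By Lemma \ref{cover}(2) it comes from $B(X_m)$, so it is orthogonal to $u'$. Thus $(U',u')$ is a refinement of $(U,u)$.

The torsor $X_0$ is trivial over $U'$. Hence $X_{U'}$ is induced from a torsor under the finite group $J[n]$, and is constant. The last assertion follows from Lemma \ref{selmer}(2).
\end{proof}

\section{Proof of Theorem \ref{thmD}}

In this section, a \emph{gerbe} is a stack $\CB$ of finite type such that $\bar\CB$ is the classifying stack of an algebraic $\bk$-group, called its \emph{stabiliser}. A point $b\in\CB(k)$ identifies $\CB$ with $BG$, where $G=\mathrm{Aut}(b)$.

Call $\CB$ \emph{good} if, for every admissible pair $(U,u)$, every morphism $U\to\CB$ factors through a $k$-point after passing to a refinement. Call a group $G$ good if $BG$ is good. We have to show that the groups in Theorem \ref{thmD} are good. Finite groups are good, and so are tori by Proposition \ref{semiab}.

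\begin{lem}\label{extension}
Let $1\to N\to G\to F\to1$ be an exact sequence of algebraic groups. If $F$ and all gerbes with stabiliser $\bar N$ are good, then $G$ is good.
\end{lem}

\begin{proof}
Let $f:U\to BG$ be given. After refinement, its composite with $BG\to BF$ factors through a $k$-point. Then $f$ factors through the fibre of $BG\to BF$ over this point, which is a gerbe with stabiliser $\bar N$.
\end{proof}

We use the following result. If $W$ is a homogeneous space of $\SL_n$ with connected geometric stabilisers, then
\begin{equation}\label{homog}
W(\RA)^{\Br}\subset\SL_n(\RA)\cdot W(k).
\end{equation}
Indeed, if the left side is nonempty, then $W(k)\neq\emptyset$ by Borovoi \cite[Thm.~2.2]{Bo}. The inclusion is then a theorem of Colliot-Th\'el\`ene and Xu \cite[Thm.~3.3]{CTX}. The next lemma is a variant of the lifting arguments of \cite{D} and \cite[\S7]{CDX}.

\begin{lem}\label{neutral}
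Let $\CB$ be a gerbe with connected linear stabiliser, $(U,u)$ an admissible pair and $f:U\to\CB$ a morphism. There is an identification $\CB\cong BG$ for which $u$ lifts to the $G$-torsor over $U$ defined by $f$.
\end{lem}

\begin{proof}
Over a finite extension $K/k$, the gerbe is the classifying stack of a linear group. So $\CB_K$ carries a vector bundle on which the stabiliser acts faithfully. Push this bundle forward to $\CB$, and add to the result the inverse of its determinant. The unimodular frames of the sum form an $\SL_n$-torsor $W\to\CB$. Here $W$ is a variety, homogeneous under $\SL_n$, with connected geometric stabilisers.

By (F3), $u$ lifts to a point $u_1$ of the $\SL_n$-torsor $U\times_\CB W$ over $U$. By Lemma \ref{twoconn}, the image of $u_1$ in $W(\RA)$ is orthogonal to $\Br(W)$. By \eqref{homog}, it lies in the $\SL_n(\RA)$-orbit of a rational point. Let $b\in\CB(k)$ be the image of this point. Then $f(u)\cong b$ over $\RA$, and we take $G=\mathrm{Aut}(b)$.
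\end{proof}

\begin{prop}\label{connlin}
Every gerbe with connected linear stabiliser is good.
\end{prop}

\begin{proof}
By Lemma \ref{neutral}, it suffices to consider a torsor $X\to U$ under a connected linear group $G$, together with a lift $x\in X(\RA)$ of $u$.

Suppose first that the stabiliser is an extension of a simply connected semisimple group by a unipotent group. By Lemma \ref{twoconn}, $(X,x)$ is a refinement of $(U,u)$, and the torsor is trivial on it. So these gerbes are good. Since tori are good, Lemma \ref{extension} shows that every connected linear group $H$ with $H^{\ssu}$ geometrically simply connected is good.

In general there is a central extension $1\to Q\to H\to G\to1$, with $H$ of this kind and $Q$ a quasi-trivial torus. To obtain it, pull back a $z$-extension of the reductive quotient of $G$ \cite[\S1]{K}. Embed $H$ in $\SL_n$, let $H$ act on $X$ through $G$, and put
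$$U':=(X\times\SL_n)/H=X\times^G(Q\backslash\SL_n).$$
Let $u'\in U'(\RA)$ be the image of $(x,1)$. The torsor $X_{U'}$ is induced from the $H$-torsor $X\times\SL_n\to U'$. As $H$ is good, it remains to show that $(U',u')$ is admissible.

The fibre $V=Q\backslash\SL_n$ is geometrically simply connected. The first Chern class identifies $\widehat Q\otimes\QZ$ with $H^2(\bar V)$. By (F2), $U'$ is geometrically simply connected, and there is an exact sequence
$$H^2(U)\to H^2(U')\to(\widehat Q\otimes\QZ)^{\Gamma_k}=\widehat Q^{\Gamma_k}\otimes\QZ.$$
The last equality holds because $\widehat Q$ is a permutation module. The central torus $Q$ meets $H^{\ssu}$ in a finite group. So $\widehat H^{\Gamma_k}\to\widehat Q^{\Gamma_k}$ has finite cokernel, and becomes surjective after tensoring with $\QZ$.

A character of $H$ defines a line bundle on $U'$, whose restriction to a fibre is defined by the restricted character of $Q$. It follows that $H^2(U')$ is generated by the images of $H^2(U)$ and $\Pic(U')\otimes\QZ$. Hence $\Br(U)\to\Br(U')$ is surjective, and $u'\in U'(\RA)^{\Br}$.
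\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
If $G$ is linear, apply Lemma \ref{extension} and Proposition \ref{connlin} with $N=G^0$; the quotient is finite. If $G$ is connected and satisfies (c), apply them with $N=L^{\ssu}$. The quotient is good by Propositions \ref{conditionc}(1) and \ref{semiab}.
\end{proof}

\section{Torsors obtained by gluing}

Throughout this section, the base is a scheme $Z=V\sqcup_WV$. It consists of two copies $V_1,V_2$ of an affine or projective space $V$, glued along a nonempty geometrically connected closed subscheme $W$. A finite \'etale cover of $\bar Z$ splits over $\bar V_1$ and over $\bar V_2$, and the splittings can be matched along $\bar W$. So $Z$ is geometrically simply connected. It is also reduced.

Fix a finite place $v_0$. Let $z\in Z(\RA)$ be equal to a rational point of $V_1$ at $v_0$, and to a fixed rational point of $V_2$ at all other places. Adelic points that change component from one place to another have been exploited by Harpaz and Skorobogatov \cite{HSk}.

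\begin{prop}\label{failure}
Let $G$ be connected, and suppose that the group $\Sigma$ of Proposition \ref{conditionc} is infinite. There are an affine scheme $Z$ as above and a $G$-torsor $p:X\to Z$ such that $z\in Z(\RA)^{\et,\Br}$, but $z\notin p_\sigma(X_\sigma(\RA)^{\Br})$ for every $\sigma\in H^1(k,G)$. If some primary component of $\Sigma$ is infinite, $Z$ can be taken to be a variety.
\end{prop}

\begin{proof}
We first choose a set $\CP$ of primes, and elements $a_\ell\in\Sigma$ of order $\ell$ for $\ell\in\CP$, such that
\begin{equation}\label{divisible}
\text{for every }N\geq1\text{ there is }\ell\in\CP\text{ with }a_\ell\in N\Sigma.
\end{equation}
If the $\ell$-primary component of $\Sigma$ is infinite, it contains $\BQ_\ell/\BZ_\ell$, being of cofinite type. Take $\CP=\{\ell\}$ and $a_\ell$ in this subgroup. Otherwise $\Sigma$ has elements of order $\ell$ for an infinite set $\CP$ of primes, and any choice satisfies \eqref{divisible}. For $\ell\in\CP$, choose $\alpha_\ell\in\Br(k)[\ell]$ with $\inv_{v_0}\alpha_\ell=1/\ell$. Since $a_\ell(e)=0$, the class $a_\ell-\alpha_\ell\in H^2(G)$ has order $\ell$.

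\smallskip
\emph{The scheme $W$.} As $G$ is quasi-projective, there is an affine variety $G'$ which is a torsor under a vector bundle over $G$ \cite[Lem.~1.5]{J}. We have $H^2(G')=H^2(G)$. Lift $a_\ell-\alpha_\ell$ to the class of a $\mu_\ell$-gerbe over $G'$. By Gabber's theorem, this gerbe carries a vector bundle $E$ of weight one and of rank $r>0$. The bundle
$$E\otimes\bigl((\det E)^{-\ell}\oplus\CO^{\ell r-1}\bigr)$$
has weight one, rank $n=\ell r^2$ and trivial determinant. Its unimodular frames form an $(\SL_n/\mu_\ell)$-torsor $W_\ell\to G'$. This torsor maps to the gerbe, so $a_\ell-\alpha_\ell$ vanishes on it.

Let $W$ be the product over $G'$ of the $W_\ell$ for $\ell\in\CP$, and let $g:W\to G$ be the projection. The scheme $W$ is affine and geometrically connected. For a finite subproduct $W'$, the kernel of $H^2(G')\to H^2(W')$ has order at most $\prod\ell$, by (F2) and the Leray spectral sequence. Using (F1), we conclude that the kernel of $g^*:H^2(G)\to H^2(W)$ is generated by the classes $a_\ell-\alpha_\ell$.

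If a sum $\sum n_\ell(a_\ell-\alpha_\ell)$ comes from $\Br(k)$, then evaluation at $e$ gives $\sum n_\ell a_\ell=0$. So $\ell\mid n_\ell$ for all $\ell$, and the sum is zero. Therefore $\Br(k)\to H^2(W)$ is injective.

\smallskip
\emph{The base.} Embed $W$ as a closed subscheme of an affine space $V$, which is of finite dimension if $\CP$ is finite and of countable dimension otherwise. Put $Z=V\sqcup_WV$. A class in $H^2(Z)$ restricts on $V_1$ and $V_2$ to elements of $\Br(k)$. These agree in $H^2(W)$, hence are equal. So $(Z,z)$ is admissible, and $z\in Z(\RA)^{\et,\Br}$ by Proposition \ref{witness}.

\smallskip
\emph{The torsor.} Glue $V_1\times G$ to $V_2\times G$ along $W\times G$ by $(w,y)\mapsto(w,g(w)y)$. The result is a scheme $X$ over $Z$ with a right action of $G$. Since $G$ is smooth, $g$ extends from $W$ to $V$ locally for the \'etale topology. So $X$ is a $G$-torsor.

A twist $X_\sigma$ is obtained by gluing $V_1\times P$ to $V_2\times P$ by the same rule, where $P$ is a left $G$-torsor over $k$. Let $N$ kill the class of the $A$-torsor $L\backslash P$. There is then a morphism $\nu:P\to A$ with $\nu(hy)=N\pi(h)+\nu(y)$. By \eqref{divisible}, we can choose $\ell\in\CP$ and $a\in\Sel(A)$ with $N\pi^*a=a_\ell$. Since $a$ is primitive, the pullback of $\nu^*a$ by $W\times P\to P$, $(w,y)\mapsto g(w)y$, is
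$$g^*a_\ell+\nu^*a=\alpha_\ell+\nu^*a.$$
Thus the classes $\alpha_\ell+\nu^*a$ on $V_1\times P$ and $\nu^*a$ on $V_2\times P$ agree on the intersection. By the Mayer--Vietoris sequence for this closed cover, they come from a class $\beta\in H^2(X_\sigma)$. The class $\nu^*a$ vanishes at all local points, because $a\in\Sel(A)$. For every lift $x$ of $z$ we therefore have $\langle\beta,x\rangle=\inv_{v_0}\alpha_\ell\neq0$.
\end{proof}

The second example explains our definition of the Brauer group.

\begin{prop}\label{nontorsion}
There is a torsor under a connected linear group over a reduced projective threefold for which \eqref{formula} is false if $\Br(-)$ is replaced throughout by $H^2(-,\BG_m)$.
\end{prop}

\begin{proof}
Let $\alpha\in\Br(k)$ be the class of a quaternion algebra ramified at $v_0$, and let $q$ be its norm form. Let $D\subset D'\subset\BP^3$ be defined by $q=0$ and $q^2=0$ respectively. The class $\alpha$ vanishes on the function field of the smooth quadric $D$, hence on $D$.

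We claim that $\Pic(\bar D')$ is generated by $\CO(1)$. The ideal of $\bar D\cong\BP^1\times\BP^1$ in $\bar D'$ is $\CO(-2,-2)$, which has $H^1=0$. So $\Pic(\bar D')$ is the kernel of a homomorphism from $\Pic(\bar D)=\BZ^2$ to the vector space $H^2(\CO(-2,-2))$. It contains $(1,1)$. If it is larger than $\BZ(1,1)$, it is all of $\BZ^2$.

In that case the sections of $\CO(1,0)$ and $\CO(0,1)$ extend to $\bar D'$, since $H^1(\CO(-1,-2))=H^1(\CO(-2,-1))=0$. They define a retraction $\bar D'\to\bar D$. This splits the conormal sequence of $\bar D$ in $\BP^3$, and gives a nonzero section of $T_{\BP^3}(-2)|_{\bar D}$. The Euler sequence rules this out, because $H^0(\CO_{\bar D}(-1))=H^1(\CO_{\bar D}(-2))=0$. The claim follows.

Hence $\Pic(D')\to\Pic(\bar D')$ is surjective. As $H^0(\bar D',\CO)=\bk$, the Hochschild--Serre spectral sequence shows that $\Br(k)\to H^2(D',\BG_m)$ is injective.

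Put $Z=\BP^3\sqcup_{D'}\BP^3$, which is finite over $\BP^3$. A class in $H^2(Z,\BG_m)$ restricts to the same element of $\Br(k)$ on both components, so it is orthogonal to $z$. Since $Z$ is geometrically simply connected, $z$ lies in the left side of the modified formula.

Let $G\subset\SL_4$ be the stabiliser of a line. Let $X\to Z$ be the pullback of the $G$-torsor $\SL_4\to\BP^3$. Each twist $X_\sigma$ consists of two copies of an affine variety $Y$ over $\BP^3$, glued along $Y_{D'}$. As $Y_{D'}$ is affine and the ideal of $Y_D$ in it has square zero, the map $H^2(Y_{D'},\BG_m)\to H^2(Y_D,\BG_m)$ is injective. So $\alpha$ vanishes on $Y_{D'}$. The Mayer--Vietoris sequence for $\BG_m$ now gives a class in $H^2(X_\sigma,\BG_m)$ equal to $\alpha$ on the first copy and to zero on the second. It pairs to $1/2$ with every lift of $z$. Thus $z$ does not lie in the right side.
\end{proof}

\section{Proof of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}}

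\begin{proof}[Proof of Theorem \ref{thmA}]
Case (1) follows from Theorem \ref{thmD} and Corollary \ref{criterion}. By the same two results, in case (2) it suffices to show that $X$ is induced from a torsor under a linear subgroup of $G$.

Let $L$ be the largest connected linear subgroup of $G$, and put $G_1=G/L$ and $Y=X/L$. The identity component $A$ of $G_1$ is an abelian variety. There is a finite subgroup $F\subset G_1$ with $G_1=AF$ \cite[Thm.~1.1]{Bri}. Let $\mathcal A=Y\times^{G_1}A$, where $G_1$ acts on $A$ by conjugation.

The group scheme $\mathcal A$ becomes constant on the finite \'etale cover $Z'=X/G^0$ of $Z$. Rational maps from smooth varieties to $A$ are morphisms. Hence $H^1(Z',A)$ embeds in the product of the Galois cohomology groups at the generic points of $Z'$, and is torsion. By restriction and corestriction, $H^1(Z,\mathcal A)$ is torsion.

If $n$ kills $A\cap F$, put $F_n=A[n]F$. Then $G_1/F_n$ is a torsor under $A/A[n]\cong A$, so $Y/F_n\to Z$ is an $\mathcal A$-torsor. Its class $c_n$ satisfies $c_{mn}=mc_n$. Therefore $Y/F_n$ has a section for some $n$. This section reduces the structure group of $X$ to the inverse image of $F_n$ in $G$, which is linear.
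\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Theorem \ref{thmD} and Corollary \ref{criterion} give (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is trivial. The implication (b)$\Rightarrow$(c) and the last assertion follow from Propositions \ref{conditionc}(2) and \ref{failure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
(1) This follows from Theorem \ref{thmA}(1) by induction on $n$, for all stacks at once.

(2) It suffices to show that a point $x\in X(\RA)^{\desc^1}$ lies in $X(\RA)^{\et,\Br}$. We use a form of Skorobogatov's Weil restriction argument \cite[Prop.~2.3]{Sk09}. Let $Y\to X$ be a torsor under a finite group $F$, and suppose that no pair $(\sigma,y)\in E(Y,x)$ has $y\in Y_\sigma(\RA)^{\Br}$.

By Lemma \ref{compact}, there are finitely many cocycles $\sigma_j$ and classes $\beta_j\in\Br(Y_{\sigma_j})$ with the following property: for each $(\sigma,y)\in E(Y,x)$, some $j$ satisfies $\sigma_j=\sigma$ and $\langle\beta_j,y\rangle\neq0$. By hypothesis, $\beta_j$ comes from a $\PGL_{n_j}$-torsor $E_j\to Y_{\sigma_j}$.

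Consider the stack whose objects over a $k$-scheme are tuples $(Y',(E'_j))$, where $Y'$ is an $F$-torsor and $E'_j$ is a $\PGL_{n_j}$-torsor over $Y'_{\sigma_j}$. Each object is \'etale locally isomorphic to the tuple of trivial torsors. The automorphism group $H$ of that tuple is an extension of $F$ by a product of Weil restrictions of the groups $\PGL_{n_j}$, so it is linear. The stack is therefore $BH$, and $(Y,(E_j))$ defines an $H$-torsor over $X$.

Since $x\in X(\RA)^{\desc^1}$, the tuple $x^*(Y,(E_j))$ is isomorphic to the base change of a tuple $(P,(E'_j))$ defined over $k$. Choose a cocycle $\sigma$ such that $P_\sigma$ has a rational point. This point gives a lift $y$ of $x$ to $Y_\sigma$. Whenever $\sigma_j=\sigma$, the class $y^*\beta_j$ comes from $\Br(k)$, so $\langle\beta_j,y\rangle=0$. This is a contradiction.

A finite \'etale cover of a quasi-projective variety is quasi-projective. So such a variety satisfies the hypothesis of (2), by Gabber's theorem.

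(3) Every twist $f_\sigma:Y_\sigma\to X$ of the $G$-torsor $Y\to[Y/G]$ has quasi-projective source, since $Y_\sigma$ is a form of $Y$. By (2) and Proposition \ref{witness},
$$X(\RA)^{\desc^2}\subset\bigcup_\sigma f_\sigma\bigl(Y_\sigma(\RA)^{\desc^1}\bigr)=\bigcup_\sigma f_\sigma\bigl(Y_\sigma(\RA)^{\et,\Br}\bigr)\subset X(\RA)^{\et,\Br}.$$
Together with (1), this proves (3).
\end{proof}

\end{document}
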